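\documentclass[twoside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Thin films with arbitrary monotone surface tension]{Weak solutions to a capillary thin film model with\\ insoluble surfactant and arbitrary monotone surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the degenerate parabolic system of mixed order which governs a capillary thin film carrying an insoluble surfactant. Global nonnegative weak solutions are constructed for every continuous non-increasing surface tension and all initial data of finite energy. No growth, decay, smoothness or strict monotonicity is required, and for bounded surface tensions the initial concentration may be any finite nonnegative measure. Away from the zeros of the film height, the concentration becomes bounded instantly, and it converges to its mean value for large times. Surface tensions which are singular at a saturation concentration are also treated.
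\end{abstract}

\maketitle

%--------------------------------------------------------------------
\section{Introduction}\label{sec:intro}
%--------------------------------------------------------------------

An insoluble surfactant deposited on a thin viscous film is carried along by the liquid and, by lowering the surface tension, drives the flow in return. When capillarity is the only other force, lubrication theory \cite{GW06,JG92} gives the following equations for the film height $h\ge0$ and the surfactant concentration $\Gamma\ge0$ in $Q:=(0,\infty)\times(0,1)$:
\begin{align}
\pt h+\px\Big(\frac{h^3}{3}\,\px^3h+\frac{h^2}{2}\,\px\sigma(\Gamma)\Big)&=0,\label{eq:h}\\
\pt\Gamma+\px\Big(\frac{h^2}{2}\,\Gamma\,\px^3h+h\,\Gamma\,\px\sigma(\Gamma)\Big)&=D\,\px^2\Gamma.\label{eq:G}
\end{align}
They are supplemented with
\begin{equation}\label{eq:bc}
\px h=\px^3h=\px\Gamma=0\quad\text{for }x\in\{0,1\},\qquad (h,\Gamma)(0)=(h_0,\Gamma_0).
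\end{equation}
The constant $D>0$ is the surface diffusivity, and the surface tension $\sigma$ is a non-increasing function, normalized by $\sigma(1)=0$. The usual choices are the Sheludko laws
\begin{equation}\label{eq:shel}
\sigma_\beta(s)=\frac{\beta+1}{(1+c_\beta s)^3}-\beta,\qquad c_\beta=\Big(\frac{\beta+1}{\beta}\Big)^{1/3}-1,\quad\beta\in(0,\infty),
\end{equation}
and the linear law $\sigma_\infty(s)=1-s$. Laws which are constant above a critical concentration, such as $\max\{1-s,0\}$, are also natural.

Global weak solutions were obtained by Garcke and Wieland \cite{GW06} under hypotheses which force $\sigma$ to decrease at least quadratically; see \cite{BGN03} for a system with modified mobility. The work closest to ours is that of Escher, Hillairet, Lauren\c{c}ot and Walker \cite{EHLW12}. They construct nonnegative weak solutions for nonnegative data in $H^1(0,1)\times L_2(0,1)$ when $\sigma\in\mathcal C([0,\infty))\cap\mathcal C^1((0,\infty))$ satisfies
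\begin{equation}\label{eq:EHLW}
-\sigma_0<\sigma'(s)<0\quad\text{for }s>0,\qquad \sigma'(s)\le-\frac{\sigma_1}{1+s^\theta}\quad\text{for }s\ge1,
\end{equation}
with $\sigma_0,\sigma_1>0$ and $\theta\in[0,1)$. This admits $\sigma_\infty$, but no bounded surface tension, and so none of the laws \eqref{eq:shel}. The closing remark of \cite{EHLW12} explains that compactness is lost at $\theta=1$ and suggests that this value is a significant threshold.

Later work has gone in other directions. Chugunova and Taranets \cite{CT13} include gravity, van der Waals forces and a variable diffusivity, in a setting where the concentration is confined to a bounded interval. Bruell treats two-phase films under hypotheses like those of \cite{GW06} in \cite{Br16}. In \cite{Br19} she proves local well-posedness for regular positive data, and stability of flat states, when $\sigma$ is $\mathcal C^2$ and non-increasing. Bruell and Granero-Belinch\'on \cite{BG20} obtain global solutions and exponential decay under a size restriction on the data. We know of no global existence result for arbitrary data which reaches $\theta=1$ or covers \eqref{eq:shel}.

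In this paper we show that there is no threshold, and that all the conditions in \eqref{eq:EHLW} can be dropped. We assume only the following.
\begin{itemize}
\item[(H)] $\sigma:[0,\infty)\to\mathbb R$ is continuous and non-increasing, with $\sigma(1)=0$.
\end{itemize}
We also allow all initial data of finite energy, and we obtain a pointwise bound for $\Gamma$ and its large time behavior. The same proof gives a result for saturating laws, by which we mean the following.
\begin{itemize}
\item[(H$_*$)] For some $\Gamma_*\in(1,\infty)$, the function $\sigma:[0,\Gamma_*)\to\mathbb R$ is continuous and non-increasing, $\sigma(1)=0$, and $\sigma(s)\to-\infty$ as $s\to\Gamma_*$. We then put $\sigma:=-\infty$ on $[\Gamma_*,\infty)$.
\end{itemize}

The results are stated in {\bf Section~\ref{sec:mr}}. In {\bf Section~\ref{sec:reg}} we solve a regularized problem and prove estimates for $\Gamma$ which do not depend on the surface tension. The passage to the limit is carried out in {\bf Section~\ref{sec:lim}}.

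%--------------------------------------------------------------------
\section{Weak solutions and main results}\label{sec:mr}
%--------------------------------------------------------------------

We write $Q_T:=(0,T)\times(0,1)$ and $s_+:=\max\{s,0\}$, and $\|\cdot\|_p$ is the norm of $L_p(0,1)$. The notion of solution comes from the energy balance, which we recall for smooth $\sigma$ and smooth positive solutions. Let $S=\px\sigma(\Gamma)$ be the Marangoni stress. The volume flux and the surface velocity are
\begin{equation}\label{eq:qu}
q:=\frac{h^3}{3}\,\px^3h+\frac{h^2}{2}\,S,\qquad u:=\frac{h^2}{2}\,\px^3h+h\,S,
\end{equation}
and the system reads $\pt h+\px q=0$, $\pt\Gamma+\px(\Gamma u)=D\px^2\Gamma$. Define the free energy by
\begin{equation}\label{eq:g}
g_\sigma(s):=-s\int_1^s\frac{\sigma(r)}{r^2}\dd r\quad\text{for }s>0,\qquad g_\sigma(0):=\sigma(0).
\end{equation}
Then $g_\sigma(1)=g_\sigma'(1)=0$ and $g_\sigma''(s)=-\sigma'(s)/s$, as in \cite{EHLW12,GW06}, and
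\[
\ddt\int_0^1\Big(\frac{|\px h|^2}{2}+g_\sigma(\Gamma)\Big)\dd x+\int_0^1\Big(\Phi(h^{3/2}\px^3h,h^{1/2}S)+Dg_\sigma''(\Gamma)|\px\Gamma|^2\Big)\dd x=0,
\]
where
\begin{equation}\label{eq:Phi}
\Phi(X,Y):=\frac{X^2}{3}+XY+Y^2\ge\frac{X^2+Y^2}{16}.
\end{equation}

Formula \eqref{eq:g} involves no derivative of $\sigma$. Under (H) it defines a continuous nonnegative function, which is convex because $g_\sigma'(s)=-\int_1^sr^{-1}\dd\sigma(r)$. Under either hypothesis,
\begin{equation}\label{eq:mono}
g_{\sigma^{(j)}}\nearrow g_\sigma\quad\text{as }j\to\infty,\qquad\text{where }\sigma^{(j)}:=\max\{\sigma,-j\}.
\end{equation}
Thus, under (H$_*$), $g_\sigma$ is convex, lower semicontinuous, and infinite on $(\Gamma_*,\infty)$. We set $g_\sigma^\infty:=\lim_{s\to\infty}g_\sigma(s)/s\in[0,\infty]$.

Let $h_0\in H^1(0,1)$ be nonnegative, and let $\Gamma_0$ be a finite nonnegative Borel measure on $[0,1]$, with mass $m$ and Lebesgue decomposition $\Gamma_0=\Gamma_0^a\dd x+\Gamma_0^s$. We say that $(h_0,\Gamma_0)$ has \emph{finite energy} if, with the convention $\infty\cdot0=0$,
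\[
\mathcal E_0:=\int_0^1\Big(\frac{|\px h_0|^2}{2}+g_\sigma(\Gamma_0^a)\Big)\dd x+g_\sigma^\infty\,\Gamma_0^s([0,1])<\infty.
\]
If $\int_1^\infty|\sigma(r)|r^{-2}\dd r<\infty$, as is the case for $\sigma_\beta$, this is no restriction on $\Gamma_0$.

\begin{definition}\label{def:ws}
Assume \emph{(H)}. A pair $(h,\Gamma)$ of nonnegative functions on $Q$ is a \emph{global weak solution} to \eqref{eq:h}--\eqref{eq:bc} if the following holds for every $T>0$, where $\mathcal P_h:=\{(t,x)\in Q: h(t,x)>0\}$.
\begin{itemize}
\item[(i)] $h\in L_\infty(0,T;H^1(0,1))\cap\mathcal C(\overline{Q_T})$ and $\Gamma\in L_\infty(0,T;L_1(0,1))\cap L_2(Q_T)$.
\item[(ii)] $\px^3h\in L_{2,loc}(\mathcal P_h)$ and $h^{3/2}\px^3h\in L_2(\mathcal P_h)$. For a.e.\ $t$, $\px h(t,x)=0$ at each $x\in\{0,1\}$ with $h(t,x)>0$.
\item[(iii)] $\sigma(\Gamma)$ and $S:=\px\sigma(\Gamma)$ belong to $L_{2,loc}(\mathcal P_h)$, and $h^{1/2}S\in L_2(\mathcal P_h)$.
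\item[(iv)] Let $q$ and $u$ be given by \eqref{eq:qu} in $\mathcal P_h$ and be zero elsewhere. Then
\begin{align*}
\int_{Q_T}\big(h\,\pt\zeta+q\,\px\zeta\big)\dd x\dd t&=-\int_0^1h_0\,\zeta(0,\cdot)\dd x,\\
\int_{Q_T}\big(\Gamma\,\pt\zeta+\Gamma u\,\px\zeta+D\,\Gamma\,\px^2\zeta\big)\dd x\dd t&=-\int_{[0,1]}\zeta(0,\cdot)\dd\Gamma_0
\end{align*}
for all $\zeta\in\mathcal C^\infty(\overline{Q_T})$ with $\zeta(T,\cdot)=0$ and $\px\zeta=0$ for $x\in\{0,1\}$.
\end{itemize}
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\sigma$ satisfy \emph{(H)} and let $(h_0,\Gamma_0)$ have finite energy. Then \eqref{eq:h}--\eqref{eq:bc} has a global weak solution $(h,\Gamma)$ with the following properties.
\begin{itemize}
\item[(a)] For a.e.\ $t>0$ we have $\|h(t)\|_1=\|h_0\|_1$, $\|\Gamma(t)\|_1=m$, and
\[
\int_0^1\Big(\frac{|\px h(t)|^2}{2}+g_\sigma(\Gamma(t))\Big)\dd x+\int_{\mathcal P_h\cap Q_t}\Phi(h^{3/2}\px^3h,h^{1/2}S)\dd x\dd s\le\mathcal E_0.
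\]
\item[(b)] $\Gamma-m$ and $\px\log(1+\Gamma)$ belong to $L_2(Q)$.
\item[(c)] For every $\delta\in(0,1)$ there is a constant $C_\delta$, depending only on $\delta$, $D$ and an upper bound for $\mathcal E_0+\|h_0\|_1+m$, such that
\[
\Gamma(t,x)\le C_\delta\,(1+t^{-1/2})\quad\text{for a.e.\ $(t,x)\in Q$ with $h(t,x)>\delta$}.
\]
\item[(d)] $\|\Gamma(t)-m\|_1\to0$ as $t\to\infty$ outside a null set of times.
\item[(e)] If $\sigma$ is Lipschitz continuous, then $\sigma(\Gamma)\in L_{4/3}(0,T;W^1_{4/3}(0,1))$ for all $T>0$.
\end{itemize}
\end{theorem}

Suppose that $\sigma$ has Lipschitz constant $L$. Then $g_\sigma(s)\le L(s\log s-s+1)$, so every nonnegative $\Gamma_0\in L_2(0,1)$ is allowed. Moreover, by (e), our solution is a weak solution in precisely the sense of \cite[Definition~1]{EHLW12}. Hence {\bf Theorem~\ref{thm:main}} contains the main theorem of \cite{EHLW12}, and extends it, with the same notion of solution, to all $\theta\ge1$, to the laws \eqref{eq:shel}, and to laws with flat parts. The rate in (c) is optimal: if $\sigma\equiv0$, $h_0\equiv1$ and $\Gamma_0$ is a Dirac mass, then $\Gamma$ is the Neumann heat kernel.

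For saturating laws, $\px\sigma(\Gamma)$ has no meaning where $\Gamma=\Gamma_*$, and condition (iii) has to be adapted.

\begin{theorem}\label{thm:sat}
Let $\sigma$ satisfy \emph{(H$_*$)} and let $(h_0,\Gamma_0)$ have finite energy. There are functions $h\ge0$, $0\le\Gamma\le\Gamma_*$ and $S$, with $h^{1/2}S\in L_2(\mathcal P_h)$, which satisfy \emph{(i), (ii), (iv)} of Definition~\ref{def:ws} and \emph{(a)--(d)} of Theorem~\ref{thm:main}. For a.e.\ $t>0$ and every connected component $I$ of $\{x\in(0,1):h(t,x)>0\}$,
\begin{itemize}
\item either $\Gamma(t)<\Gamma_*$ on $I$, $\sigma(\Gamma(t))\in H^1_{loc}(I)$, and $S(t)=\px\sigma(\Gamma(t))$ on $I$,
\item or $\Gamma(t)\equiv\Gamma_*$ on $I$.
\end{itemize}
The second case does not occur if $\int_1^{\Gamma_*}\sigma(r)\dd r=-\infty$, nor if $m<\Gamma_*$ and $I=(0,1)$.
\end{theorem}

Let us describe the proof. In \cite{EHLW12,GW06}, compactness of $\Gamma$ comes from the term $Dg_\sigma''(\Gamma)|\px\Gamma|^2$, which under (H) may vanish identically. We use instead that the other part of the dissipation controls $h^{-1/2}u$ in $L_2$. In one space dimension, a bound for $u$ in $L_2$ yields a bound for $\Gamma$ in $L_2$. The flux $\Gamma u$ is then bounded in $L_1$, and it is small in $L_1$ where $h$ is small. It remains to exclude concentrations of $\Gamma u$ where $h$ is not small. For this we use the identity
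\begin{equation}\label{eq:key}
u-\frac{3q}{2h}=\frac h4\,S,
\end{equation}
from which $\px^3h$ is absent. Because of it, the term $\px^4h$ cancels in the equation for
\[
\rho:=\Gamma\,h^{-3/2},
\]
and the leading Marangoni term has a good sign as soon as $\sigma$ is non-increasing. Moser's iteration \cite{Mo64} then gives (c). Changes of unknown which remove a cross-diffusion term are familiar from chemotaxis, see for instance \cite{FT02}.

We use the following case of \cite[Corollary~4]{Si87}. A family which is bounded in $L_2(0,T;H^1(0,1))$, with time derivatives bounded in $L_1(0,T;H^1(0,1)^*)$, is relatively compact in $L_2(0,T;\mathcal C([0,1]))$. We also use the interpolation inequalities $\|f\|_\infty^2\le C\|f\|_2\|f\|_{H^1}$ and $\|f\|_2^2\le\|f\|_{H^1}\|f\|_{(H^1)^*}$. They show that bounds for $h$ in $L_\infty(0,\infty;H^1(0,1))$ and for $\pt h$ in $L_2(0,\infty;H^1(0,1)^*)$ imply the estimate of Bernis and Friedman \cite{BF90},
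\begin{equation}\label{eq:holder}
|h(t,x)-h(s,y)|\le C\big(|t-s|^{1/8}+|x-y|^{1/2}\big),
\end{equation}
with $C$ depending only on these bounds.

%--------------------------------------------------------------------
\section{Existence and uniform estimates for a regularized problem}\label{sec:reg}
%--------------------------------------------------------------------

The regularization should preserve \eqref{eq:key} and allow nonlinear test functions. We therefore keep the flux $\Gamma u$ untruncated for $\Gamma\ge0$, and bound $\Gamma$ by a barrier in the free energy, in the spirit of \cite{CT13,Ju15}.

Fix $\eps\in(0,1]$, $K\ge2$, and a nonnegative continuous function $\psi$ on $\mathbb R$ with compact support in $(0,K)$. Define $G$ and $\tilde\sigma$ on $(-\infty,K)$ by $G(1)=G'(1)=0$ and
\begin{equation}\label{eq:Gdef}
G''(s):=\frac{\psi(s)}{s}+\eps+\frac{\eps}{(K-s)^2},\qquad\tilde\sigma(s):=-\int_1^sr_+\,G''(r)\dd r.
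\end{equation}
Then $G(s)\ge\eps(s-1)^2/2$, and $G(s)\to\infty$ as $s\to K$. The derivative $G'$ has an inverse $W:\mathbb R\to(-\infty,K)$ of class $\mathcal C^1$, with $0<W'\le1/\eps$. On $[0,K)$ we have $G(s)-sG'(s)=\tilde\sigma(s)$, so that $G=g_{\tilde\sigma}$ there. With $a:=\max\{h,\eps\}$, the regularized problem is
\begin{equation}\label{eq:reg}
\pt h+\px q=0,\qquad\pt\Gamma+\px(\Gamma_+u)=D\,\px^2\Gamma,
\end{equation}
together with \eqref{eq:bc}, where in this section
\begin{equation}\label{eq:regflux}
\begin{gathered}
S:=\tilde\sigma'(\Gamma)\,\px\Gamma,\qquad X:=a^{3/2}\px^3h,\qquad Y:=a^{1/2}S,\\
q:=a^{3/2}\Big(\frac X3+\frac Y2\Big),\qquad u:=a^{1/2}\Big(\frac X2+Y\Big).
\end{gathered}
\end{equation}
These fluxes agree with \eqref{eq:qu} where $h\ge\eps$.

\subsection{Existence for \eqref{eq:reg}}

\begin{lemma}\label{lem:ex}
Let $h_0\in H^1(0,1)$ be nonnegative and let $\Gamma_0$ be a measurable function with $0\le\Gamma_0\le K-1$. There is a pair $(h,\Gamma)$ such that, for all $T>0$,
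\begin{gather*}
h\in L_\infty(0,T;H^1(0,1))\cap L_2(0,T;H^3(0,1))\cap\mathcal C(\overline{Q_T}),\\
\Gamma\in L_2(0,T;H^1(0,1))\cap\mathcal C([0,T];L_2(0,1)),\qquad\pt h,\ \pt\Gamma\in L_2(0,T;H^1(0,1)^*),
\end{gather*}
with $0\le\Gamma<K$ a.e., $S\in L_2(Q)$, $(h,\Gamma)(0)=(h_0,\Gamma_0)$, and $\px h=0$ for $x\in\{0,1\}$. For a.e.\ $t>0$ and all $\phi\in H^1(0,1)$,
\begin{gather}
\langle\pt h,\phi\rangle=\int_0^1q\,\px\phi\dd x,\qquad\langle\pt\Gamma,\phi\rangle=\int_0^1(\Gamma u-D\px\Gamma)\,\px\phi\dd x,\label{eq:regweak}\\
\begin{split}
\int_0^1\Big(\frac{|\px h(t)|^2}{2}+G(\Gamma(t))\Big)\dd x&+\int_{Q_t}\Big(\Phi(X,Y)+DG''(\Gamma)|\px\Gamma|^2\Big)\dd x\dd s\\
&\le\int_0^1\Big(\frac{|\px h_0|^2}{2}+G(\Gamma_0)\Big)\dd x.
\end{split}\label{eq:regen}
\end{gather}
Moreover,
\begin{equation}\label{eq:exp}
\px e^{\tilde\sigma(\Gamma)}=e^{\tilde\sigma(\Gamma)}S\quad\text{in }\mathcal D'(Q).
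\end{equation}
\end{lemma}

\begin{proof}
As in \cite{GW06}, we use a Galerkin scheme for $h$ and $v=G'(\Gamma)$. Let $Z_n$ be the span of $\cos(j\pi x)$, $0\le j\le n$, and let $P_n$ be the orthogonal projection of $L_2(0,1)$ onto $Z_n$. It is also the orthogonal projection in $H^1(0,1)$. We seek $h^n(t),v^n(t)\in Z_n$, with initial values $P_nh_0$ and $P_nG'(\Gamma_0)$, such that $h^n$ and $\Gamma^n:=W(v^n)$ satisfy
\[
\int_0^1\pt h^n\,\phi\dd x=\int_0^1q^n\px\phi\dd x,\qquad\int_0^1\pt\Gamma^n\,\phi\dd x=\int_0^1(\Gamma^n_+u^n-D\px\Gamma^n)\px\phi\dd x
\]
for all $\phi\in Z_n$. The form $\int_0^1W'(v^n)\phi^2\dd x$ is positive definite on $Z_n$, so this is a system of ordinary differential equations with continuous right-hand side. Peano's theorem gives a local solution.

The choice $\phi=1$ shows that the mass of $h^n$ is constant. Next take $\phi=-\px^2h^n$ in the first equation and $\phi=v^n$ in the second. Since $\Gamma^n_+\px v^n=-S^n$ and $q^n\px^3h^n+u^nS^n=\Phi(X^n,Y^n)$, we obtain \eqref{eq:regen} for $(h^n,\Gamma^n)$ and its initial value, with equality. The initial energies converge to the right-hand side of \eqref{eq:regen}, because $|(G\circ W)'(r)|\le|r|/\eps$.

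The functional $v\mapsto\int_0^1G(W(v))\dd x$ is coercive on $Z_n$. Indeed, if $\|v_j\|_2\to\infty$, then a subsequence of $v_j/\|v_j\|_2$ converges uniformly to a nonzero function. Along it, $G(W(v_j))\to\infty$ on a set of positive measure, and Fatou's lemma applies. Hence $(h^n,v^n)$ stays bounded in $Z_n\times Z_n$ and exists for all times.

By the energy identity and \eqref{eq:Phi}, $h^n$ is bounded in $L_\infty(0,\infty;H^1)$, $\Gamma^n$ is bounded in $L_\infty(0,\infty;L_2)$, and $\px^3h^n$, $S^n$, $\px\Gamma^n$ are bounded in $L_2(Q)$, uniformly in $n$. As $\Gamma^n_+\le K$, the fluxes are bounded in $L_2(Q)$. So $\pt h^n$ and $\pt P_n\Gamma^n$ are bounded in $L_2(0,\infty;(H^1)^*)$. Also $\|\Gamma^n-P_n\Gamma^n\|_2\le\|\px\Gamma^n\|_2/n$. By \eqref{eq:holder} and the compactness result quoted above, a subsequence satisfies, for every $T$,
\[
h^n\to h\ \text{ in }\mathcal C(\overline{Q_T}),\qquad\Gamma^n\to\Gamma\ \text{ in $L_2(Q_T)$ and a.e.},
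\]
while $\px^3h^n\rightharpoonup\px^3h$ and $\px\Gamma^n\rightharpoonup\px\Gamma$ in $L_2(Q)$. Fatou's lemma, applied to $G(\Gamma^n)$, gives $\Gamma<K$ a.e. Therefore $\tilde\sigma'(\Gamma^n)$ and $G''(\Gamma^n)$ converge a.e.\ to finite limits. By Egorov's theorem, the bounded sequences $S^n$ and $G''(\Gamma^n)^{1/2}\px\Gamma^n$ converge weakly in $L_2(Q)$ to $S$ and $G''(\Gamma)^{1/2}\px\Gamma$.

We may now let $n\to\infty$. This gives the initial and boundary conditions, \eqref{eq:regweak} with $\Gamma_+u$ in place of $\Gamma u$, and, by lower semicontinuity, \eqref{eq:regen}. It also gives \eqref{eq:exp}, since $0<e^{\tilde\sigma}\le e^{\tilde\sigma(0)}$. Finally, the test function $\min\{\Gamma,0\}$ shows that $\|\min\{\Gamma(t),0\}\|_2$ does not increase. Thus $\Gamma\ge0$.
\end{proof}

Both $h$ and $\Gamma$ are bounded. For $E\in\mathcal C^2(\mathbb R^2)$ and $\eta\in\mathcal C^1(\overline Q)$, we therefore have
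\begin{equation}\label{eq:chain}
\ddt\int_0^1\eta E\dd x=\int_0^1\Big(E\,\pt\eta+q\,\px(\eta\,\partial_hE)+(\Gamma u-D\px\Gamma)\,\px(\eta\,\partial_\Gamma E)\Big)\dd x,
\end{equation}
where $E$ and its derivatives are evaluated at $(h,\Gamma)$. To see this, mollify $(h,\Gamma)$ in time. The mollifications are uniformly bounded and converge, locally in time, in $L_2(H^1)$, while their time derivatives converge in $L_2((H^1)^*)$. The corresponding functions $\eta\,\partial_hE$ and $\eta\,\partial_\Gamma E$ then converge in $L_2(H^1)$, and \eqref{eq:regweak} yields \eqref{eq:chain}.

\subsection{Integral estimates}

For the rest of this section, $(h,\Gamma)$ is the solution from {\bf Lemma~\ref{lem:ex}} and $m=\|\Gamma_0\|_1$. Let $M$ be an upper bound for $\|h_0\|_1$, $m$ and the right-hand side of \eqref{eq:regen}. Constants $C$ depend only on $M$ and $D$, and constants $C_\delta$ may also depend on $\delta$. In particular, \emph{they do not depend on $\eps$, $K$ or $\psi$}.

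The integrals of $h$ and $\Gamma$ are conserved. Hence \eqref{eq:regen} and \eqref{eq:Phi} give
\begin{equation}\label{eq:basic}
\sup_{t\ge0}\|h(t)\|_{H^1}+\|X\|_{L_2(Q)}+\|Y\|_{L_2(Q)}+\|q\|_{L_2(Q)}+\|u\|_{L_2(Q)}\le C,
\end{equation}
and \eqref{eq:holder} holds with such a constant. We set
\[
\ell:=\log(1+\Gamma),\qquad\lambda(s):=\frac{s-m}{1+m}-\log\frac{1+s}{1+m},
\]
and note that $0\le\lambda(s)\le|s-m|$ for $s\ge0$.

\begin{lemma}\label{lem:int}
We have
\begin{gather}
\|\Gamma-m\|_{L_2(Q)}+\|\px\ell\|_{L_2(Q)}\le C,\qquad\|\pt\ell\|_{L_1(0,T;(H^1)^*)}\le C(1+T),\label{eq:int}\\
\ddt\int_0^1\lambda(\Gamma)\dd x+\frac D2\|\px\ell\|_2^2\le\frac1{2D}\|u\|_2^2.\label{eq:lam}
\end{gather}
\end{lemma}

\begin{proof}
The first bound is an $H^{-1}$ estimate, related to the duality estimates for reaction-diffusion systems \cite{PS97}. Let $w(t,x):=\int_0^x(\Gamma(t,y)-m)\dd y$. Then $w$ vanishes for $x\in\{0,1\}$, $\|w\|_2\le\|\Gamma-m\|_2$, and $|w|\le m$ because $\Gamma\ge0$. By \eqref{eq:regweak}, $\pt w=D\px\Gamma-\Gamma u$ in $L_2(Q_T)$. Therefore
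\[
\frac12\ddt\|w\|_2^2+D\|\Gamma-m\|_2^2=-\int_0^1(\Gamma-m)uw\dd x-m\int_0^1uw\dd x\le2m\|u\|_2\|\Gamma-m\|_2.
\]
Young's inequality and integration in time give
\[
D\|\Gamma-m\|_{L_2(Q)}^2\le m^2+\frac{4m^2}{D}\|u\|_{L_2(Q)}^2\le C.
\]
Next, $\lambda''(s)=(1+s)^{-2}$, so \eqref{eq:chain} gives
\[
\ddt\int_0^1\lambda(\Gamma)\dd x=\int_0^1\Big(\frac{\Gamma u}{1+\Gamma}-D\px\ell\Big)\px\ell\dd x.
\]
This implies \eqref{eq:lam}, and hence the bound for $\px\ell$. Similarly, for $\phi\in\mathcal C^1([0,1])$,
\[
\ddt\int_0^1\ell\,\phi\dd x=\int_0^1\Big(\frac{\Gamma u}{1+\Gamma}-D\px\ell\Big)(\px\phi-\phi\,\px\ell)\dd x.
\]
Thus $\|\pt\ell\|_{(H^1)^*}\le C(1+\|u\|_2^2+\|\px\ell\|_2^2)$, which proves the last bound.
\end{proof}

\subsection{A pointwise bound for the concentration}

The next estimate is the main step of the proof.

\begin{proposition}\label{prop:sup}
Let $\delta\in(0,1)$ and $\eps\le\delta/2$. Then $\Gamma(t,x)\le C_\delta(1+t^{-1/2})$ for a.e.\ $(t,x)\in Q$ with $h(t,x)>\delta$.
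\end{proposition}

\begin{proof}
\emph{Step 1: Localization.} Fix $(t_0,x_0)\in Q$ with $h(t_0,x_0)>\delta$, and put
\[
\tau:=\min\{1,t_0\},\qquad B_r:=\{(t,x)\in Q:\ |t-t_0|<\tau r,\ |x-x_0|<r\}.
\]
By \eqref{eq:holder}, there is $R\in(0,1/2]$, depending only on $\delta$, $M$ and $D$, such that $h\ge\delta/2$ in $B_R$. So in $B_R$ we have $a=h$, and \eqref{eq:key} holds. By \eqref{eq:basic}, the norms of $\px^3h$ and $S$ in $L_2(B_R)$ are at most $C_\delta$.

The spatial section $J$ of $B_R$ has length between $R$ and $2R$. The Gagliardo--Nirenberg inequality gives
\[
\|f\|_{L_{10}(J)}^{10}\le C_\delta\|f\|_{L_2(J)}^8\big(\|f\|_{L_2(J)}^2+\|\px^2f\|_{L_2(J)}^2\big).
\]
With $f=\px h(t)$ we find $\|\px h\|_{L_{10}(B_R)}\le C_\delta$. Since $\frac1{10}+\frac12=\frac35$, the function
\[
V:=1+|\px h|^2+(1+|\px h|)(|S|+|q|+|u|)
\]
satisfies
\begin{equation}\label{eq:V}
\|V\|_{L_{5/3}(B_R)}\le C_\delta.
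\end{equation}

\emph{Step 2: A local estimate for $\rho=\Gamma h^{-3/2}$.} Let $p\ge2$, $R/2\le r<r'\le R$ and $d:=r'-r$. Choose a smooth function $0\le\zeta\le1$, equal to $1$ on $B_r$ and supported in $\{|t-t_0|<\tau r',\ |x-x_0|<r'\}$, with $|\px\zeta|+\tau|\pt\zeta|\le C/d$. It need not vanish for $x\in\{0,1\}$.

We apply \eqref{eq:chain} with $\eta=\zeta^2$ and a function $E$ which equals $|\Gamma|^ph^{-3(p-1)/2}$ for $h\ge\delta/4$. In $B_R$,
\[
E=h^{3/2}\rho^p,\qquad\partial_\Gamma E=p\rho^{p-1},\qquad\partial_hE=-\tfrac32(p-1)h^{1/2}\rho^p,
\]
and
\begin{equation}\label{eq:dG}
\px\Gamma=h^{3/2}\px\rho+\tfrac32h^{1/2}\rho\,\px h.
\end{equation}
Collecting the terms in which $\rho$ is differentiated, we obtain
\begin{equation}\label{eq:rho}
\begin{split}
\ddt\int_0^1\zeta^2h^{3/2}\rho^p\dd x={}&p(p-1)\int_0^1\zeta^2\rho^{p-2}\px\rho\,\Big[\Gamma\Big(u-\frac{3q}{2h}\Big)-D\px\Gamma\Big]\dd x\\
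&-2pD\int_0^1\zeta\,\px\zeta\,h^{3/2}\rho^{p-1}\px\rho\dd x+\int_0^1F\rho^p\dd x,
\end{split}
\end{equation}
where
\begin{align*}
F:={}&2h^{3/2}\zeta\,\pt\zeta+h^{1/2}\zeta\,\px\zeta\,\big(2phu-3pD\px h-3(p-1)q\big)\\
&-\tfrac34(p-1)\zeta^2h^{-1/2}q\,\px h.
\end{align*}
The function $F$ vanishes outside $B_{r'}$, and $|F|\le C_\delta\,p\,d^{-1}(\tau^{-1}+V)$.

By \eqref{eq:key}, the square bracket in \eqref{eq:rho} equals $\frac14h\Gamma S-D\px\Gamma$. Since $\tilde\sigma$ is non-increasing, $S\,\px\Gamma\le0$. Together with \eqref{eq:dG}, this gives
\[
\tfrac14h\Gamma S\,\px\rho=\tfrac14h\rho\,S\Big(\px\Gamma-\tfrac32h^{1/2}\rho\,\px h\Big)\le\tfrac38h^{3/2}\rho^2|S|\,|\px h|.
\]
By \eqref{eq:dG} and Young's inequality,
\begin{align*}
-D\,\px\Gamma\,\px\rho&\le-\tfrac D2h^{3/2}|\px\rho|^2+\tfrac{9D}8h^{-1/2}\rho^2|\px h|^2,\\
2pD\,|\zeta\,\px\zeta\,\rho^{p-1}\px\rho|&\le\tfrac D4p(p-1)\zeta^2\rho^{p-2}|\px\rho|^2+8D|\px\zeta|^2\rho^p.
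\end{align*}
Put $f:=\rho^{p/2}$, so that $p(p-1)\rho^{p-2}|\px\rho|^2\ge2|\px f|^2$. Inserting these inequalities into \eqref{eq:rho} yields
\[
\ddt\int_0^1\zeta^2h^{3/2}f^2\dd x+\frac D2\int_0^1\zeta^2h^{3/2}|\px f|^2\dd x\le\frac{C_\delta p^2}{d^2}\int_0^1\mathbf 1_{B_{r'}}(\tau^{-1}+V)\rho^p\dd x.
\]
As $\zeta$ vanishes for $t\le t_0/2$, integration in time gives
\[
\sup_{t>0}\|\zeta f\|_2^2+\int_0^\infty\|\zeta f\|_{H^1}^2\dd t\le\frac{C_\delta p^2}{d^2}\int_{B_{r'}}(\tau^{-1}+V)\rho^p\dd x\dd t.
\]
Now use $\|\zeta f\|_6^6\le C\|\zeta f\|_2^4\|\zeta f\|_{H^1}^2$, H\"older's inequality and \eqref{eq:V}. We conclude that
\begin{equation}\label{eq:rev}
\Big(\int_{B_r}\rho^{3p}\Big)^{1/3}\le\frac{C_\delta p^2}{d^2}\bigg[\frac1\tau\int_{B_{r'}}\rho^p+\Big(\int_{B_{r'}}\rho^{5p/2}\Big)^{2/5}\bigg].
\end{equation}

\emph{Step 3: Iteration.} To follow the dependence on $\tau$, let $z:=\tau^{1/2}\rho$ and $\mathrm d\mu:=\tau^{-3/2}\dd x\dd t$. Conservation of mass gives
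\[
\|z\|_{L_1(B_R,\mu)}\le b:=1+M(\delta/2)^{-3/2}.
\]
Set $N(\alpha,r):=\max\{b,\|z\|_{L_\alpha(B_r,\mu)}\}$ for $1\le\alpha\le\infty$ and $r\le R$. These numbers are finite because $\Gamma<K$. Inequality \eqref{eq:rev} becomes
\[
\|z\|_{L_{3p}(B_r,\mu)}^p\le\frac{C_\delta p^2}{d^2}\Big[\|z\|_{L_p(B_{r'},\mu)}^p+\tau^{1/10}\|z\|_{L_{5p/2}(B_{r'},\mu)}^p\Big].
\]
Here $\tau\le1$, and the $L_p$-norm is at most the larger of the $L_1$- and $L_{5p/2}$-norms. Hence
\begin{equation}\label{eq:N}
N(3p,r)\le\big(C_\delta\,p^2\,(r'-r)^{-2}\big)^{1/p}N(5p/2,r').
\end{equation}
Apply \eqref{eq:N} successively with the exponents $p_j=2(6/5)^j$ and the pairs of radii $r+2^{-j-1}d<r+2^{-j}d$, for $j\ge0$. Since $3p_j=5p_{j+1}/2$, $\sum_j1/p_j=3$ and $\sum_jj/p_j<\infty$, we get
\[
N(\infty,r)\le C_\delta\,d^{-6}N(5,r')\le C_\delta\,d^{-6}\,b^{1/5}N(\infty,r')^{4/5}.
\]
Thus $N_j:=N(\infty,R-2^{-j-1}R)$ satisfies $N_j\le C_\delta\,64^jN_{j+1}^{4/5}$. As $1\le N_j\le N(\infty,R)<\infty$, it follows that
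\[
N_0\le\prod_{j\ge0}\big(C_\delta\,64^j\big)^{(4/5)^j}.
\]
The product is finite, so $\Gamma\le C_\delta\tau^{-1/2}$ a.e.\ in $B_{R/2}$. In this set $t\le2t_0$, whence $\tau^{-1/2}\le\sqrt2\,(1+t^{-1/2})$. Countably many such sets cover $\{h>\delta\}$, and the proof is complete.
\end{proof}

%--------------------------------------------------------------------
\section{Existence of nonnegative solutions for monotone surface tensions}\label{sec:lim}
%--------------------------------------------------------------------

Let $\sigma$ satisfy (H) or (H$_*$), and let $(h_0,\Gamma_0)$ have finite energy. We prove {\bf Theorems~\ref{thm:main}} and {\bf\ref{thm:sat}} together. We first approximate $\sigma$ by laws of the form \eqref{eq:Gdef}, then extract a limit of the corresponding solutions, and finally identify this limit.

\subsection{Approximation of the surface tension and of the data}

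Recall that $\sigma^{(k)}=\max\{\sigma,-k\}$. This function satisfies (H).

\begin{proposition}\label{prop:app}
Let $k\ge1+m$ be an integer and $K=k+1$. One can choose $\eps=\eps_k\le1/k$ and $\psi=\psi_k$ in \eqref{eq:Gdef} so that the resulting functions $G_k:=G$ and $\sigma_k:=\tilde\sigma$, and the function $\hat\sigma_k(s):=-\int_1^s\psi_k(r)\dd r$, satisfy
\begin{equation}\label{eq:app}
|\sigma_k-\sigma^{(k)}|+|\hat\sigma_k-\sigma^{(k)}|\le\frac1{k^2},\qquad|G_k-g_{\sigma^{(k)}}|\le\frac1k\qquad\text{on }[0,k].
\end{equation}
If $\sigma$ has Lipschitz constant $L$, one can also arrange that $\psi_k\le L$. Moreover, there are functions $0\le\Gamma_{0,k}\le k$ of mass $m$ which converge to $\Gamma_0$ weakly-$\star$ as measures on $[0,1]$ and satisfy
\begin{equation}\label{eq:appen}
\int_0^1\Big(\frac{|\px h_0|^2}{2}+G_k(\Gamma_{0,k})\Big)\dd x\le\mathcal E_0+\frac1k.
\end{equation}
\end{proposition}

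\begin{proof}
Approximate $\sigma^{(k)}$ uniformly on $[0,k]$ by a piecewise affine interpolant with a node at $1$. The negative of its derivative is a nonnegative step function, bounded by $L$ in the Lipschitz case. Let $\psi_k$ be a nonnegative continuous function, compactly supported in $(0,k)$, which lies below this step function and is close to it in $L_1(0,k)$. Then $\hat\sigma_k$ is as close to $\sigma^{(k)}$ on $[0,k]$ as we wish. Since $|\sigma_k-\hat\sigma_k|\le\eps_kk^2$ on $[0,k]$, the first inequality in \eqref{eq:app} holds for small $\eps_k$. The second follows from $G_k=g_{\sigma_k}$, formula \eqref{eq:g}, and $s\,|\int_1^sr^{-2}\dd r|=|s-1|\le k$.

Divide $[0,1]$ into $n_k:=\lfloor k/(1+m)\rfloor$ disjoint intervals $I_i$ of equal length, and set $\Gamma_{0,k}:=n_k\Gamma_0(I_i)$ on $I_i$. These functions have the stated bound, mass and limit. By convexity, $g_\sigma(s+r)\le g_\sigma(s)+g_\sigma^\infty r$ for $r,s\ge0$. So Jensen's inequality gives
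\[
\int_{I_i}g_\sigma(\Gamma_{0,k})\dd x\le\int_{I_i}g_\sigma(\Gamma_0^a)\dd x+g_\sigma^\infty\,\Gamma_0^s(I_i).
\]
Finally, $G_k\le g_\sigma+1/k$ on $[0,k]$ by \eqref{eq:mono} and \eqref{eq:app}, and \eqref{eq:appen} follows.
\end{proof}

\subsection{Compactness}

Let $(h_k,\Gamma_k)$ be the solution given by {\bf Lemma~\ref{lem:ex}} for these parameters and the data $(h_0,\Gamma_{0,k})$. Define $a_k,S_k,X_k,Y_k,q_k,u_k$ accordingly. By \eqref{eq:appen}, the estimates of {\bf Section~\ref{sec:reg}} hold for all $k$ with $M=1+\mathcal E_0+\|h_0\|_1+m$.

Apply the Arzel\`a--Ascoli theorem to $h_k$, using \eqref{eq:holder}, and the compactness result from \cite{Si87} to $\log(1+\Gamma_k)$, using \eqref{eq:int}. We find a subsequence and functions $h$, $\Gamma\ge0$, $X$ and $Y$ such that, for all $T>0$,
\begin{gather}
h_k\to h\ \text{ in }\mathcal C(\overline{Q_T}),\qquad(X_k,Y_k)\rightharpoonup(X,Y)\ \text{ in }L_2(Q)^2,\label{eq:c1}\\
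\log(1+\Gamma_k)\to\log(1+\Gamma)\ \text{ in }L_2(0,T;\mathcal C([0,1])).\notag
\end{gather}
After a further extraction, there is a set $\mathcal T\subset(0,\infty)$ of full measure such that
\begin{equation}\label{eq:c2}
\Gamma_k(t)\to\Gamma(t)\ \text{ in }\mathcal C([0,1])\quad\text{for all }t\in\mathcal T.
\end{equation}
By \eqref{eq:int}, also $\Gamma_k\rightharpoonup\Gamma$ in $L_2(Q_T)$. The integrals of $h$ and $\Gamma$ are conserved, and the bounds \eqref{eq:basic}, \eqref{eq:int} and {\bf Proposition~\ref{prop:sup}} pass to the limit. This proves (i) of Definition~\ref{def:ws}, and (b) and (c) of Theorem~\ref{thm:main}.

Since $a_k\to h_+$ uniformly on $Q_T$, we have
\begin{equation}\label{eq:c3}
q_k\rightharpoonup q:=h_+^{3/2}\Big(\frac X3+\frac Y2\Big),\qquad u_k\rightharpoonup u:=h_+^{1/2}\Big(\frac X2+Y\Big)\qquad\text{in }L_2(Q).
\end{equation}
In particular $\pt h+\px q=0$, so $h$ is locally independent of $t$ in the open set $\{h<0\}$. Suppose that $h(t_0,x_0)<0$ for some $(t_0,x_0)\in Q$. Then $\{t\in(0,t_0]:h(t,x_0)=h(t_0,x_0)\}$ is open and closed in $(0,t_0]$, which leads to $h_0(x_0)<0$. Therefore $h\ge0$.

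We can now handle the convective flux.

\begin{lemma}\label{lem:flux}
For every $T>0$, $a_k^{1/2}\Gamma_k\to h^{1/2}\Gamma$ in $L_2(Q_T)$ and $\Gamma_ku_k\rightharpoonup\Gamma u$ in $L_1(Q_T)$.
\end{lemma}

\begin{proof}
Let $\delta\in(0,1)$. For large $k$ we have $\eps_k\le\delta/2$, and $h_k>\delta$ on $Q_T\cap\{h>2\delta\}$. On this set we use {\bf Proposition~\ref{prop:sup}} and (c), and on its complement we use \eqref{eq:int} and (b). This gives
\[
\int_{Q_T}h\,|\Gamma_k-\Gamma|^2\dd x\dd t\le C\delta+C_\delta\int_0^T(1+t^{-1/2})\,\|\Gamma_k(t)-\Gamma(t)\|_1\dd t.
\]
The last integral tends to zero by \eqref{eq:c2} and dominated convergence, since $\|\Gamma_k(t)-\Gamma(t)\|_1\le2m$. As $\delta$ is arbitrary, $h^{1/2}(\Gamma_k-\Gamma)\to0$ in $L_2(Q_T)$. Also $(a_k^{1/2}-h^{1/2})\Gamma_k\to0$ in $L_2(Q_T)$, which proves the first claim. The second follows from \eqref{eq:c1} and $\Gamma_ku_k=a_k^{1/2}\Gamma_k\,(X_k/2+Y_k)$.
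\end{proof}

\subsection{Identification of the limit}

Consider a rectangle $[t_1,t_2]\times[x_1,x_2]\subset\overline Q$ on which $h>0$. There $a_k=h_k$ is bounded away from zero for large $k$. So $h_k\rightharpoonup h$ in $L_2(t_1,t_2;H^3(x_1,x_2))$, and $S_k\rightharpoonup h^{-1/2}Y$ in $L_2$ of the rectangle. Setting $S:=h^{-1/2}Y$ in $\mathcal P_h$, we obtain
\begin{equation}\label{eq:XY}
X=h^{3/2}\px^3h,\qquad Y=h^{1/2}S\qquad\text{in }\mathcal P_h.
\end{equation}
Rectangles which touch $\{x=0\}$ or $\{x=1\}$ give the boundary condition for $\px h$. Thus (ii) holds. By \eqref{eq:XY}, the functions $q$ and $u$ in \eqref{eq:c3} are given by \eqref{eq:qu} in $\mathcal P_h$ and vanish elsewhere. Now integrate \eqref{eq:regweak} by parts against an admissible $\zeta$. Letting $k\to\infty$ with the help of \eqref{eq:c3}, {\bf Lemma~\ref{lem:flux}} and {\bf Proposition~\ref{prop:app}}, we obtain (iv).

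Next, let $t\in\mathcal T$ be such that \eqref{eq:regen} holds at $t$ for all $k$, and fix $j\ge1$. For large $k$ we have $\Gamma_k(t)\le k$ by \eqref{eq:c2}. Then $G_k(\Gamma_k(t))\ge g_{\sigma^{(j)}}(\Gamma_k(t))-1/k$ by \eqref{eq:mono} and \eqref{eq:app}. From \eqref{eq:regen}, \eqref{eq:appen} and the convexity of $\Phi$ we deduce
\[
\int_0^1\Big(\frac{|\px h(t)|^2}{2}+g_{\sigma^{(j)}}(\Gamma(t))\Big)\dd x+\int_{Q_t}\Phi(X,Y)\dd x\dd s\le\mathcal E_0.
\]
Letting $j\to\infty$ and using \eqref{eq:XY} proves (a).

We now relate $S$ to $\sigma(\Gamma)$. With $e^{-\infty}:=0$, the function $e^\sigma$ is continuous on $[0,\infty)$. By \eqref{eq:app}, $e^{\sigma_k}\to e^\sigma$ locally uniformly, and $e^{\sigma_k}\le e^{\sigma(0)+1}$. So $e^{\sigma_k(\Gamma_k)}\to e^{\sigma(\Gamma)}$ boundedly and a.e., and \eqref{eq:exp} yields
\[
\px e^{\sigma(\Gamma)}=e^{\sigma(\Gamma)}S\quad\text{in }\mathcal D'(\mathcal P_h).
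\]
Cover $\mathcal P_h$ by countably many rectangles and use Fubini's theorem. For a.e.\ $t\in\mathcal T$, the continuous function $y:=e^{\sigma(\Gamma(t))}$ then solves the linear equation $y'=S(t)y$ on each component $I$ of $\{x\in(0,1):h(t,x)>0\}$, with $S(t)\in L_{2,loc}(I)$. Consequently,
\begin{equation}\label{eq:alt}
\text{either $y\equiv0$ on $I$,\quad or $y>0$ and $\px\sigma(\Gamma(t))=S(t)$ on $I$.}
\end{equation}

Under (H), $y$ never vanishes, and $\sigma(\Gamma)$ is locally bounded in $\mathcal P_h$ by (c). So (iii) holds, and $(h,\Gamma)$ is a global weak solution.

Under (H$_*$), the energy inequality (a) forces $\Gamma\le\Gamma_*$, and \eqref{eq:alt} is the alternative stated in Theorem~\ref{thm:sat}. If $\int_1^{\Gamma_*}\sigma(r)\dd r=-\infty$, then $g_\sigma(\Gamma_*)=\infty$, so (a) excludes $\Gamma(t)\equiv\Gamma_*$ on an interval. If $m<\Gamma_*$ and $I=(0,1)$, conservation of mass excludes it.

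\subsection{Large time behavior and further regularity}

To prove (d), put $U_k(t):=(2D)^{-1}\int_0^t\|u_k\|_2^2\dd s$. These functions are non-decreasing and uniformly bounded. By Helly's theorem, a subsequence converges pointwise to a bounded non-decreasing function $U$. Let $\Lambda(t):=\int_0^1\lambda(\Gamma(t))\dd x$. From \eqref{eq:lam} and \eqref{eq:c2} we get
\[
\Lambda(t)\le\Lambda(s)+U(\infty)-U(s)\quad\text{for }s,t\in\mathcal T,\ s<t.
\]
Moreover $0\le\Lambda(s)\le\|\Gamma(s)-m\|_2$, so by (b) there are times $s_j\to\infty$ in $\mathcal T$ with $\Lambda(s_j)\to0$. Hence $\Lambda(t)\to0$ as $t\to\infty$ in $\mathcal T$. The function $\lambda$ is convex and vanishes only at $m$. So for each $\kappa>0$ there is $c_\kappa$ such that $|r-m|\le\kappa+c_\kappa\lambda(r)$ for all $r\ge0$. This gives (d).

For (e) we argue as in \cite{EHLW12}. If $\sigma$ has Lipschitz constant $L$, then $\psi_k(s)^2\le L\,s\,G_k''(s)$ for $0\le s<k+1$. Therefore
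\[
|\px\hat\sigma_k(\Gamma_k)|\le(L\Gamma_k)^{1/2}\,G_k''(\Gamma_k)^{1/2}|\px\Gamma_k|,\qquad|\hat\sigma_k(\Gamma_k)|\le L(1+\Gamma_k).
\]
By \eqref{eq:int}, \eqref{eq:regen} and H\"older's inequality, $\hat\sigma_k(\Gamma_k)$ is bounded in $L_{4/3}(0,T;W^1_{4/3}(0,1))$. It converges a.e.\ to $\sigma(\Gamma)$ by \eqref{eq:app} and \eqref{eq:c2}, and (e) follows. {\bf Theorems~\ref{thm:main}} and {\bf\ref{thm:sat}} are proved.

\begin{remark}
Monotonicity is the natural limit for a theory which allows all data. Linearize \eqref{eq:h}--\eqref{eq:G} at positive constants $(\bar h,\bar\Gamma)$. On the mode $\cos(\xi x)$, $\xi\in\pi\mathbb N$, one obtains a $2\times2$ matrix with trace $-\bar h^3\xi^4/3+O(\xi^2)$ and determinant $\bar h^3\xi^6\big(D-\bar h\bar\Gamma\sigma'(\bar\Gamma)/4\big)/3$. If $\sigma'(\bar\Gamma)>0$ and the film is thick enough that $\bar h\bar\Gamma\sigma'(\bar\Gamma)>4D$, then one eigenvalue grows like a positive multiple of $\xi^2$, and the linearized problem is ill-posed.

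We do not address uniqueness or the case $D=0$. For integrable singularities, such as the Langmuir law $\sigma(s)=\log\frac{\Gamma_*-s}{\Gamma_*-1}$, we do not know whether the fully saturated droplets allowed by Theorem~\ref{thm:sat} actually occur when $m<\Gamma_*$.
\end{remark}

\end{document}
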